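\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}

\begin{document}

\title[Canonical ideals and strong $F$-regularity]{A short proof of the canonical ideal criterion for strong $F$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,K)$ be an equidimensional $S_2$ local ring of dimension $d$ and prime characteristic, with a canonical ideal $I\subsetneq R$. We give a direct proof that $R$ is strongly $F$-regular whenever $H^{d-1}_\m(R/I)$ is simple over $R\{F\}$. This recovers a theorem of De Stefani and N\'u\~nez-Betancourt and removes its assumption that $R$ is $F$-finite or excellent. The proof multiplies the Frobenius map of $I$ by a suitable fraction. It uses neither test ideals nor the gamma construction.
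\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,K)$ be a Noetherian local ring of prime characteristic. One often tries to detect the singularities of $R$ on a quotient of dimension one less. Quotients by a nonzero divisor serve this purpose when $R$ is Gorenstein. In general, however, neither $F$-purity \cite{Fedder} nor strong $F$-regularity \cite{Singh} lifts from such a quotient.

Quotients by a canonical ideal $I\cong\omega_R$ behave better. Enescu \cite{Enescu} discovered this for Cohen-Macaulay rings by means of pseudo-canonical covers. Ma \cite[Theorem 3.4]{Ma} then lifted $F$-purity from $R/I$ to $R$ for all equidimensional $S_2$ rings. For strong $F$-regularity, De Stefani and N\'u\~nez-Betancourt obtained the next statement. We deduce both of its cases from our main result, Theorem \ref{MainTech}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.8]{DSNB}}]\label{MainThm}
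Consider a $d$-dimensional $S_2$ local ring $(R,\m,K)$ of characteristic $p>0$ with a canonical ideal $I\subsetneq R$. Each of the following conditions forces $R$ to be strongly $F$-regular:
\begin{enumerate}[(1)]
\item $R$ is excellent and $R/I$ is $F$-rational;
\item $R$ is $F$-finite and $H^{d-1}_\m(R/I)$ is a simple $R\{F\}$-module.
\end{enumerate}
\end{theorem}

The original proof of (2) first establishes that $R$ is $F$-pure, by Ma's theorem, and that $R/I$ is strongly $F$-regular, by duality with $p^{-1}$-linear maps. It then shows that $R_I$ is regular, by a result of Goto, Hayasaka, and Iai \cite{GHI}, and concludes with the theorems of Lyubeznik and Smith \cite{LS} on completion and localization of the test ideal. Case (1) is reduced to case (2) through the gamma construction \cite{HHbase} and two base change theorems \cite{Aberbach,AE}. We know of no other proof in this generality. For $F$-finite normal domains one can appeal instead to Schwede's $F$-adjunction \cite{Schwede}, as noted in \cite[Remark 3.11]{DSNB}. A related statement for complete domains, in the setting of big Cohen-Macaulay algebras, is \cite[Proposition 6.31]{MS}.

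Our proof uses none of these results. Like \cite{Ma} and \cite{DSNB}, it starts from the Frobenius action on $H^d_\m(I)\cong E_R(K)$. If $u$ generates the socle of this module, the simplicity hypothesis gives $sF^e(u)\neq 0$ for each $s\notin I$ and infinitely many $e$. The difficulty is to deal with multipliers that lie in $I$, and here we take a different route. Given any nonzero divisor $c$, there is an $s\notin I$ such that
\[
x\longmapsto \frac{s}{c}\,x^{p^e}
\]
sends $I$ into itself for all large $e$, simply because $I$ has height one. The induced map $\Theta$ on $E_R(K)$ satisfies $c\,\Theta(u)=sF^e(u)$, and strong $F$-regularity follows. This step is modeled on the classical deformation argument for principal ideals (see Remark \ref{RemPrincipal}). Beyond basic local cohomology and Matlis duality, the only outside input to Theorem \ref{MainTech} is the characteristic-free isomorphism $R\cong\Hom_R(\omega_R,\omega_R)$.

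In what follows, $(R,\m,K)$ is always a Noetherian local ring of characteristic $p>0$, and $d=\dim(R)$. We write $E_R(K)$ for the injective hull of $K$, and $M^\vee=\Hom_R(M,E_R(K))$.

\section{Preliminaries}

The material in this section is standard. We prove the three lemmas so that the whole argument can be checked here.

\subsection{Canonical modules}
A finitely generated module $\omega_R$ is \emph{canonical} if $\omega_R^\vee\cong H^d_\m(R)$. An ideal with this property is a \emph{canonical ideal}.

\begin{proposition}[{\cite[Proposition 4.4]{Aoyama}, \cite[Remark 2.2]{HHomega}}]\label{PropEnd}
If $R$ is equidimensional and $S_2$, and has a canonical module $\omega_R$, then the natural map $R\to\Hom_R(\omega_R,\omega_R)$ is bijective.
\end{proposition}

For the next lemma, compare \cite[Section 2 and Lemma 3.3]{Ma} and \cite[Lemma 3.4]{DSNB}.

\begin{lemma}\label{LemDual}
Assume that $R$ is equidimensional and $S_2$, and let $I\subsetneq R$ be a canonical ideal. Set $N=\Ker\big(H^d_\m(I)\to H^d_\m(R)\big)$. Then
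\[
H^d_\m(I)\cong E_R(K),\qquad N\cong (R/I)^\vee,\qquad \dim(R/I)=d-1.
\]
In particular, $\ann_R(N)=I$ and $N\neq 0$.
\end{lemma}

\begin{proof}
Since $H^d_\m(-)$ is right exact and $E_R(K)$ is injective, there are isomorphisms
\[
H^d_\m(M)\cong M\otimes_R H^d_\m(R)\cong M\otimes_R I^\vee\cong \Hom_R(M,I)^\vee,
\]
natural in the finitely generated module $M$. Hence $H^d_\m(I)\to H^d_\m(R)$ is the Matlis dual of the restriction map $\Hom_R(R,I)\to\Hom_R(I,I)$. Proposition \ref{PropEnd} identifies this map with the inclusion $I\subseteq R$. This gives the two isomorphisms, and $\ann_R(N)=I$ because Matlis duality preserves annihilators.

The nonzero module $N$ is the image of the connecting map $H^{d-1}_\m(R/I)\to H^d_\m(I)$, so $\dim(R/I)\gs d-1$. On the other hand, $I$ is faithful by Proposition \ref{PropEnd}. It therefore lies in no associated prime of $R$, and $\dim(R/I)\ls d-1$.
\end{proof}

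\subsection{Frobenius actions and purity}
For an $R$-module $M$, let $F^e_*M$ be the group $M$ with the action $r\cdot F^e_*v=F^e_*(r^{p^e}v)$. An additive map $\theta:M\to M$ is \emph{$p^e$-linear} if $\theta(rv)=r^{p^e}\theta(v)$ for all $r\in R$ and $v\in M$. Such a map acts on the \v{C}ech complex of $M$ by
\begin{equation}\label{EqCech}
\frac{v}{y}\longmapsto\frac{\theta(v)}{y^{p^e}},
\end{equation}
and so it induces a $p^e$-linear map on each $H^i_\m(M)$.

An \emph{$R\{F\}$-module} is an $R$-module with a $p$-linear map $F$. It is \emph{simple} if it is nonzero and has no nonzero proper $F$-stable submodule. For any ideal $I$, taking $p$-th powers makes $0\to I\to R\to R/I\to 0$ an exact sequence of $R\{F\}$-modules. The same is then true of its long exact sequence in local cohomology.

\begin{definition}\label{DefSing}
For $c\in R$ and $e\gs 1$, let $\varphi_{c,e}:R\to F^e_*R$ be the $R$-linear map with $1\mapsto F^e_*c$.
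\begin{enumerate}[(1)]
\item $R$ is \emph{strongly $F$-regular} if, for each $c\neq0$ and all $e\gg0$, the map $\varphi_{c,e}$ is pure. Purity means that $\varphi_{c,e}\otimes_R M$ is injective for every $R$-module $M$.
\item $R$ is \emph{$F$-rational} if it is a Cohen-Macaulay ring whose top local cohomology module is simple over $R\{F\}$.
\end{enumerate}
\end{definition}

These are the definitions used in \cite{DSNB}. If $R$ is \emph{$F$-finite}, meaning that $F_*R$ is finitely generated, then $\varphi_{c,e}$ has finitely presented cokernel, so it is pure exactly when it splits. For excellent rings, (2) agrees with the definition by tight closure \cite[Theorem 2.6]{Smith}.

We test purity with the following form of the socle criterion; compare \cite[Lemma 2.1(e)]{HHbig} and, for $c=1$, \cite[Theorem 3.2]{Sharp}.

\begin{lemma}\label{LemPure}
Let $u$ generate the socle of $E=E_R(K)$, and let $c\in R$. If some $p^e$-linear map $\Theta:E\to E$ satisfies $c\,\Theta(u)\neq0$, then $\varphi_{c,e}$ is pure.
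\end{lemma}

\begin{proof}
Let $v$ be a nonzero element of an $R$-module $M$. Since $\ann_R(v)\subseteq\m=\ann_R(u)$ and $E$ is injective, there is an $R$-linear map $g:M\to E$ with $g(v)=u$. The map
\[
F^e_*R\otimes_R M\longrightarrow F^e_*E,\qquad F^e_*r\otimes w\longmapsto F^e_*\big(r\,\Theta(g(w))\big)
\]
is well defined because $\Theta$ is $p^e$-linear. It sends $F^e_*c\otimes v$ to $F^e_*(c\,\Theta(u))\neq0$. Thus $F^e_*c\otimes v\neq0$.
\end{proof}

\begin{lemma}\label{LemNZD}
Assume that for every nonzero divisor $c\in R$ there is an $e\gs1$ such that $\varphi_{c,e}$ is pure. Then $R$ is a strongly $F$-regular domain.
\end{lemma}

\begin{proof}
Each $\varphi_{1,e}$ factors through $\varphi_{1,1}$, so $\varphi_{1,1}$ is pure and $R$ is reduced. Since $\varphi_{c,e+1}=F_*(\varphi_{c,e})\circ\varphi_{1,1}$, purity of $\varphi_{c,e}$ persists as $e$ grows. It remains to see that $R$ is a domain.

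Suppose that $\p\neq\p'$ are minimal primes. Choose $a\in\p$ outside all the other minimal primes, and $b\notin\p$ inside all the other minimal primes. Then $ab=0$, and $c=a+b$ is a nonzero divisor. For all $e$ we have $ca^{p^e}=ac^{p^e}$, so $F^e_*c\otimes\overline a=F^e_*a\otimes\overline c=0$ in $F^e_*R\otimes_RR/cR$. By purity, $a=rc$ for some $r\in R$. Now $(1-r)a=rb$ gives $r\in\p$ and $1-r\in\p'$, which is impossible in a local ring.
\end{proof}

\section{From canonical ideals to strong $F$-regularity}

The simplicity hypothesis enters only through the following lemma. The first paragraph of its proof repeats the reasoning of \cite[Lemma 3.1 and Remark 3.2]{DSNB}.

\begin{lemma}\label{LemSocle}
Let $R$ and $I$ be as in Lemma \ref{LemDual}, and assume that $H^{d-1}_\m(R/I)$ is a simple $R\{F\}$-module. Let $u$ generate the socle of $H^d_\m(I)$. If $s\in R\smallsetminus I$, then $sF^e(u)\neq0$ for infinitely many $e$.
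\end{lemma}

\begin{proof}
The $R\{F\}$-module $N$ of Lemma \ref{LemDual} is a nonzero quotient of $H^{d-1}_\m(R/I)$. Hence the two are isomorphic, and $N$ is simple. As its kernel is an $R\{F\}$-submodule, $F:N\to N$ is either injective or zero. If it were zero, $N$ would be simple as an $R$-module, and so $I=\ann_R(N)=\m$. But then $d=1$ and $N\cong H^0_\m(K)=K$, on which Frobenius is not zero. Thus $F$ is injective on $N$.

Every nonzero submodule of $H^d_\m(I)\cong E_R(K)$ contains $u$, so $u\in N$. For each $n$, the sum $\sum_{e\gs n}RF^e(u)$ is therefore a nonzero $F$-stable submodule of $N$, and must equal $N$. Since $s\notin I=\ann_R(N)$, we get $sF^e(u)\neq0$ for some $e\gs n$.
\end{proof}

We come to the main result.

\begin{theorem}\label{MainTech}
Let $(R,\m,K)$ be an equidimensional $S_2$ Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $I\subsetneq R$ be a canonical ideal. If $H^{d-1}_\m(R/I)$ is a simple $R\{F\}$-module, then $R$ is a strongly $F$-regular domain.
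\end{theorem}

\begin{proof}
Let $c\in R$ be a nonzero divisor, and let $u$ generate the socle of $H^d_\m(I)\cong E_R(K)$. By Lemma \ref{LemDual} there is a prime $P\supseteq I$ with $\dim(R/P)=d-1$. Then $\dim(R_P)\ls1$, so $R_P/cR_P$ has finite length and is killed by a power of $I$. Clearing denominators, we find $n\gs1$ and $s\notin P$ such that
\[
sI^n\subseteq cR.
\]
Since $s\notin I$, Lemma \ref{LemSocle} provides an $e$ with $p^e>n$ and $sF^e(u)\neq0$.

For $x\in I$ we have $sx^{p^e}\in sI^{n+1}\subseteq cI$. As $c$ is a nonzero divisor, the formula
\[
\theta(x)=\frac{s\,x^{p^e}}{c}
\]
defines a $p^e$-linear map $\theta:I\to I$. Let $\Theta$ be the induced $p^e$-linear map on $H^d_\m(I)$. By \eqref{EqCech}, the identity $c\,\theta=sF^e$ on $I$ passes to local cohomology, and so
\[
c\,\Theta(u)=sF^e(u)\neq0.
\]
Hence $\varphi_{c,e}$ is pure by Lemma \ref{LemPure}, and Lemma \ref{LemNZD} finishes the proof.
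\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
An $F$-finite Noetherian ring is excellent \cite{Kunz}, so $R$ is catenary in both cases. A catenary $S_2$ local ring is equidimensional \cite[Remark 2.2]{HHomega}. In case (1), Lemma \ref{LemDual} gives $\dim(R/I)=d-1$, so $H^{d-1}_\m(R/I)$ is simple by $F$-rationality. Theorem \ref{MainTech} now applies in both cases.
\end{proof}

We close with two remarks on how the argument relates to earlier ones.

\begin{remark}
The strong $F$-regularity of $R/I$, which is an intermediate step in \cite[Theorem 3.6]{DSNB}, was not needed above. It does follow from the same lemmas. Indeed, $N\cong(R/I)^\vee$ is the injective hull of $K$ over $R/I$. By Lemma \ref{LemSocle}, we may apply Lemmas \ref{LemPure} and \ref{LemNZD} to the ring $R/I$, with $\Theta=F^e$.
\end{remark}

\begin{remark}\label{RemPrincipal}
Suppose that $I=xR$ is principal, and write $c=sx^n$ with $s\notin xR$. Under the isomorphism $R\cong xR$, the maps $F^e$ and $(s/c)F^e$ on $I$ become $x^{p^e-1}F^e$ and $x^{p^e-1-n}F^e$ on $R$. Absorbing $x^n$ into the factor $x^{p^e-1}$ is the familiar device in proofs of deformation and of inversion of adjunction along a principal divisor; see \cite{Fedder} for the twisted Frobenius map, and \cite[Theorem 4.2]{HHbase} and \cite[Theorem 4.9]{HW} for such results. In Theorem \ref{MainTech}, the containment $sI^n\subseteq cR$ takes the place of the factorization of $c$. It is available without knowing that $I$ is prime or that $R$ is regular in codimension one.
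\end{remark}

\end{document}
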